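\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Remark}

\begin{document}

\title[Garsia-Haiman modules of arbitrary lattice diagrams]
{Garsia-Haiman modules of arbitrary lattice diagrams are nearly, but not exactly, regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron, Bergeron, Garsia, Haiman and Tesler conjectured that the Garsia-Haiman module of every lattice diagram with $n$ cells is a multiple of the regular representation of $S_n$. We show that for each $n\ge3$ the conjecture fails for a positive proportion of all diagrams, and for some skew shapes. We prove that it is nevertheless asymptotically true, uniformly over all diagrams. The predicted dimension is correct up to a factor exponential in $n$, the module is concentrated on irreducibles with $O(\sqrt n)$ rows and columns, and its normalized character tends to the regular one.
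\end{abstract}

\maketitle

\section{Introduction}

Write $R_n=\C[X_n,Y_n]$ for the polynomial ring in $X_n=\{x_1,\ldots,x_n\}$ and $Y_n=\{y_1,\ldots,y_n\}$. The symmetric group $S_n$ permutes the pairs $z_i=(x_i,y_i)$. A nonzero polynomial on which it acts by the sign character is an \emph{alternant}. We study how close the quotient of $R_n$ defined by an alternant must be to a multiple of the regular representation.

A \emph{lattice diagram} is a set $L=\{c_1,\ldots,c_n\}$ of $n$ cells $c_j=(p_j,q_j)\in\N^2$. It determines, up to sign, the alternant
\begin{equation}
\Delta_L=\det\left(\frac{x_i^{p_j}y_i^{q_j}}{p_j!\,q_j!}\right)_{1\le i,j\le n}.
\end{equation}
For any alternant $F$ put
\begin{equation}
\mathcal I_F=\{P\in R_n: P(\partial_X,\partial_Y)F=0\},\qquad M_F=R_n/\mathcal I_F .
\end{equation}
Let $\chi_F$ be the character of $M_F$, and let $r(F)$ be the multiplicity of the sign representation in it. When $F=\Delta_L$ we write $M_L$, $\chi_L$ and $r(L)$. The rings $M_L$ are the \emph{Garsia-Haiman modules} \cite{GH}.

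If $L$ is the Ferrers diagram of a partition, then $M_L$ is the regular representation, by M. Haiman's $n!$ theorem \cite{H1}. For general diagrams, F. Bergeron, N. Bergeron, A. Garsia, M. Haiman and G. Tesler \cite[Conjecture I.1]{BBGHT} proposed that $M_L$ is always a direct sum of regular representations, that is,
\begin{equation}\label{E:conj}
M_L\cong \C[S_n]^{\oplus r(L)} .
\end{equation}
This would mean that $\dim M_L=r(L)\,n!$ and that $\chi_L(w)=0$ for all $w\ne1$.

Our main result gives approximate forms of both assertions, with no restriction on the diagram. We write $S^\lambda$ for the Specht modules, and $|w|$ for the least number of transpositions with product $w$. For $n\geq 3$, let $\rho(L)$ be the third smallest of the $n$ numbers $\max(p_j,q_j)$, counted with repetition.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that the following hold for every $n$ and every alternant $F\in R_n$.
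\begin{enumerate}
\item We have $16^{-n}\,r(F)\,n!\le\dim M_F\le e^{n}\,r(F)\,n!$.
\item For $1\le m\le n$, the summands $S^\lambda$ of $M_F$ with $\lambda_1\ge m$ have total dimension at most $(4e\sqrt n/m)^{2m}\dim M_F$. So do the summands with at least $m$ rows.
\item For every $w\ne1$ in $S_n$,
\begin{equation}\label{E:charbound}
\frac{|\chi_F(w)|}{\dim M_F}\le
\left(C\max\left(\frac1{\sqrt n},\frac{|w|}{n}\right)\right)^{|w|}.
\end{equation}
\item If $F=\Delta_L$ and $n\ge3$, the left side of \eqref{E:charbound} is also at most $n\cdot n!/(\rho(L)+1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:limit}
Fix $k\ge3$. Let $L$ run through a sequence of lattice diagrams with at least $k$ cells such that $|L|+\rho(L)\to\infty$. Then the restriction of $\chi_L/\dim M_L$ to $S_k$ converges to the normalized character of the regular representation.
\end{corollary}

The second theorem shows that the approximations cannot be replaced by equalities. A \emph{skew shape} is a difference of two Ferrers diagrams, and $t_+$ means $\max(t,0)$. Throughout, $\sigma$ is the $3$-cycle $(1,2,3)$.

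\begin{theorem}\label{T:false}
The isomorphism \eqref{E:conj} fails in general. More precisely:
\begin{enumerate}
\item For $a,b\ge2$ let $L_{a,b}=\{(a-1,b-1),(a-2,b-1),(a-1,b-2)\}$. Then
\begin{equation}\label{E:ab}
M_{L_{a,b}}\cong\C[S_3]^{\oplus r(L_{a,b})}\oplus\bigl(S^{(2,1)}\bigr)^{\oplus2\delta},
\qquad \delta=\sum_{k\ge1}(a-2k)_+(b-2k)_+ .
\end{equation}
\item It fails for the Ferrers diagram of $(3,2,1)$ with the two cells $(1,0)$ and $(0,1)$ removed.
\item For every $n\ge3$ there is a skew shape $L$ with $n$ cells such that $n!$ does not divide $\dim M_L$.
\item For every $n\ge3$ there is an $\epsilon_n>0$ such that, for all large $N$, it fails for at least a proportion $\epsilon_n$ of the $n$-cell diagrams in $[0,N]^2$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{T:main}, we show in Section 2 that every alternant in $R_m$ has at least $m!/4^m$ independent derivatives. In Section 3 we filter $M_F$ by quotients of a diagonal coinvariant ring and apply this bound to the layers. Two published results enter there: Haiman's theorem on diagonal coinvariants \cite{H2}, and a character estimate of V. F\'eray and P. \'Sniady \cite{FS}. Section 4 treats diagrams with distant cells. Sections 5, 6 and 7 prove Theorem~\ref{T:false} by linear algebra alone.

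Earlier work on \eqref{E:conj} concerns particular families. Besides Ferrers diagrams, it is known for diagrams on one axis, by F. Bergeron, A. Garsia and G. Tesler \cite{BGT}. E. Allen, M. Cox and G. Warrington \cite{ACW} obtained it for hollow diagrams, by constructing bitableau bases. Ferrers diagrams with one hole are the main subject of \cite{BBGHT}, and J.-C. Aval \cite{Aval} gave upper bounds for certain sums of modules with several holes. We know of no earlier result of the kind of Theorem~\ref{T:main}, and of no counterexample to \eqref{E:conj} in print. The smallest examples below are within reach of a computer, however, and we do not claim that isolated failures have never been observed.

\begin{note}
The first coordinate of a cell is always the exponent of $x$. Isomorphisms of $S_n$-modules ignore the grading.
\end{note}

\section{Spaces of derivatives}

For a polynomial $G$, let $\D(G)$ be the span of its partial derivatives of all orders, including $G$. If an ideal $I\subset R_n$ contains all monomials of large degree, the invariant pairing $(P,G)\mapsto (P(\partial)G)(0)$ identifies the dual of $R_n/I$ with
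\[
I^\perp=\{G: P(\partial)G=0\text{ for all }P\in I\}.
\]
The space $I^\perp$ is closed under differentiation, and $\mathcal I_F^\perp=\D(F)$. Moreover, $P\mapsto P(\partial)F$ is an isomorphism from $M_F\otimes\sgn$ to $\D(F)$. Since representations of $S_n$ are self-dual, we obtain the familiar symmetry (cf. \cite{BBGHT})
\begin{equation}\label{E:flip}
M_F\cong\D(F)\cong M_F\otimes\sgn .
\end{equation}
In particular, $\chi_F$ vanishes on odd permutations. The next observation is also standard.

\begin{lemma}\label{L:lead}
If $t_1^{d_1}\cdots t_k^{d_k}$ is the lexicographically leading monomial of $G(t_1,\ldots,t_k)$, then $\dim\D(G)\ge\prod_i(d_i+1)$.
\end{lemma}

\begin{proof}
For $0\le s_i\le d_i$, the derivative $\partial^sG$ has leading monomial $t^{d-s}$.
\end{proof}

For alternants we need a stronger bound. Its proof compares products of similarly ordered monomials, an idea that also underlies the descent basis \cite{Garsia}.

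\begin{theorem}\label{T:lower}
Every alternant $F\in R_m$ satisfies $\dim\D(F)\ge m!/4^m$.
\end{theorem}

\begin{proof}
Write $F=\sum_{\alpha\in\N^m}G_\alpha(X_m)\,y^\alpha/\alpha!$. Among the $\alpha$ with $G_\alpha\ne0$, choose one of least Euclidean norm, and let $\mathcal O$ be its $S_m$-orbit. If it has $n_j$ entries equal to $j$, then $|\mathcal O|=m!/\prod_jn_j!$.

For $\alpha\in\mathcal O$, the polynomial $G_\alpha$ is nonzero and alternates under the stabilizer of $\alpha$. Its leading monomial therefore has distinct exponents within each level set of $\alpha$. By Lemma~\ref{L:lead},
\begin{equation}\label{E:block}
\dim\D(G_\alpha)\ge\prod_jn_j! .
\end{equation}

Split $\alpha=\alpha^-+\alpha^+$, where $\alpha_i^-=\lfloor\alpha_i/2\rfloor$ and $\alpha_i^+=\lceil\alpha_i/2\rceil$. We claim that for each $\beta\in\mathcal O$ there are at most $4^m$ elements $\alpha\in\mathcal O$ with $G_{\alpha^-+\beta^+}\ne0$.

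Indeed, one permutation sorts both $\beta^-$ and $\beta^+$. The rearrangement inequality thus gives $\|\alpha^-+\beta^+\|\le\|\beta\|$, with equality only if one permutation sorts both $\alpha^-$ and $\beta^+$. If $G_{\alpha^-+\beta^+}\ne0$, then equality holds by the choice of $\mathcal O$. In that case some $\gamma\in\mathcal O$ has $\gamma^+=\beta^+$ and $\gamma^-=\alpha^-$. Given $\beta$ there are at most $2^m$ choices for $\gamma$, and given $\gamma$ there are at most $2^m$ choices for $\alpha$. This proves the claim.

Now choose $\beta_1\in\mathcal O$ and discard every $\alpha$ with $G_{\alpha^-+\beta_1^+}\ne0$, including $\beta_1$ itself. Choose $\beta_2$ from what remains, and continue. We obtain $\beta_1,\ldots,\beta_t$ with $t\ge|\mathcal O|/4^m$ and
\[
G_{\beta_j^-+\beta_i^+}=0\qquad(i<j).
\]
For $P\in\C[X_m]$, consider the derivative $P(\partial_X)\,\partial_Y^{\beta_j^-}F$. Its coefficient of $y^{\beta_i^+}/\beta_i^+!$ is zero for $i<j$, and is $P(\partial_X)G_{\beta_j}$ for $i=j$. This triangularity and \eqref{E:block} give
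\[
\dim\D(F)\ge\sum_{j=1}^t\dim\D(G_{\beta_j})\ge m!/4^m. \qedhere
\]
\end{proof}

\section{A filtration of the ring $M_F$}

Let $DR_m$ be the quotient of $R_m$ by the ideal generated by the $S_m$-invariants without constant term. We use the following two results.

\begin{theorem}[\cite{H2}]\label{T:haiman}
The ring $DR_m$ has dimension $(m+1)^{m-1}$. The sign representation occurs in it $\frac1{m+1}\binom{2m}{m}$ times.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{FS}}]\label{T:FS}
There is an absolute constant $C_0$ with the following property. If $\lambda\vdash n$ has at most $s$ rows and at most $s$ columns, then for all $w\in S_n$,
\[
|\chi^\lambda(w)|\le\bigl(C_0\max(s,|w|)/n\bigr)^{|w|}\dim S^\lambda .
\]
\end{theorem}

Let $S_m\subset S_n$ permute $z_1,\ldots,z_m$. In a multiple of the regular representation, the $S_m$-invariants make up a fraction $1/m!$ of the whole. The next theorem recovers this up to a factor that is exponential in $m$ and independent of $n$.

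\begin{theorem}\label{T:inv}
Let $F\in R_n$ be an alternant, let $1\le m\le n$, and put $d=\dim (M_F)^{S_m}$. Then
\begin{equation}\label{E:inv}
\frac{m!}{16^m}\,d\ \le\ \dim M_F\ \le\ (m+1)^{m-1}d .
\end{equation}
\end{theorem}

\begin{proof}
The invariants of $R_m$ without constant term act on $(M_F)^{S_m}$ by commuting nilpotent operators. Choose a basis $b_1,\ldots,b_d$ such that all these operators send $b_j$ into the span of $b_1,\ldots,b_{j-1}$. Put
\[
M_j=R_mb_1+\cdots+R_mb_j,\qquad Q_j=M_j/M_{j-1}.
\]
Every polynomial in $z_{m+1},\ldots,z_n$ is $S_m$-invariant, so $M_d=M_F$. Multiplication by $b_j$ identifies $Q_j$, equivariantly for $S_m$, with a quotient $R_m/I_j$ of $DR_m$. The upper bound now follows from Theorem~\ref{T:haiman}.

By \eqref{E:flip}, the sign representation of $S_m$ occurs exactly $d$ times in $M_F$. By Theorem~\ref{T:haiman}, it occurs at most $4^m$ times in each $Q_j$. Hence it occurs in at least $d/4^m$ of the layers. For each such layer, $I_j^\perp$ contains an alternant of $R_m$ together with all its derivatives. Theorem~\ref{T:lower} then gives $\dim Q_j\ge m!/4^m$. Summing over these layers proves the lower bound.
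\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, parts (1)--(3)]
For (1), take $m=n$ in \eqref{E:inv}. Here $d=r(F)$ by \eqref{E:flip}, and $(n+1)^n/n!=\prod_{k=1}^n(1+1/k)^k\le e^n$.

For (2), suppose that $\lambda_1\ge m$. By the branching rule, $(S^\lambda)^{S_m}\ne0$. This subspace has at most $\binom nm$ translates under $S_n$, and they span the irreducible module $S^\lambda$. Thus $\dim S^\lambda\le\binom nm\dim(S^\lambda)^{S_m}$. The summands in question therefore have total dimension at most
\[
\binom nm\dim(M_F)^{S_m}\le\binom nm\frac{16^m}{m!}\dim M_F
\le\left(\frac{16e^2n}{m^2}\right)^m\dim M_F .
\]
The assertion about the number of rows follows from \eqref{E:flip}.

For (3), choose $\lambda$ at random, with probability proportional to the dimension of the $S^\lambda$-isotypic part of $M_F$. Let $s$ be the larger of its numbers of rows and columns. Put $k=|w|$ and $m_0=\max(k,30\sqrt n)$. Since $4e^2<30$, part (2) gives $\Pr(s\ge m)\le2e^{-2m}$ for $m\ge m_0$. The function $t^ke^{-t}$ decreases for $t\ge k$, so
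\[
\mathbb E\bigl[\max(s,k)^k\bigr]\le m_0^k+2\sum_{m>m_0}m^ke^{-2m}
\le m_0^k+2m_0^ke^{-m_0}\sum_{m\ge1}e^{-m}\le2m_0^k .
\]
The ratio $\chi_F(w)/\dim M_F$ is the expectation of $\chi^\lambda(w)/\dim S^\lambda$. Theorem~\ref{T:FS} therefore yields \eqref{E:charbound} with $C=60C_0$.
\end{proof}

\section{Some operations by linear forms}

When $n$ is fixed and the cells are far from the origin, a single first-order operator controls the character.

\begin{proof}[Proof of Theorem~\ref{T:main}, part (4)]
By \eqref{E:flip} we may work in $M=\D(\Delta_L)$ and assume that $w$ is even. Then $w$ has either a cycle of length $k\ge3$, or two cycles of length $k=2$. In both cases it has an eigenvector $\gamma\in\C^n$ with eigenvalue $\zeta=e^{2\pi i/k}$ and at least three nonzero coordinates.

Put $D=\sum_i\gamma_i(\partial_{x_i}+\partial_{y_i})$, so that $wD=\zeta Dw$. Comparing the traces of $w$ on $M/\ker D$ and on $DM$ gives
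\[
(1-\zeta)\chi_L(w)=\tr(w\mid\coker D|_M)-\zeta\tr(w\mid\ker D|_M).
\]
Since $|1-\zeta|\ge4/n$, it follows that $|\chi_L(w)|\le n\dim\ker D|_M$.

Each of the $n!$ monomials $u$ of $\Delta_L$ has $\dim\D(u)=\Pi$, where $\Pi=\prod_j(p_j+1)(q_j+1)$. By Lemma~\ref{L:lead}, $\Pi\le\dim M$. For some $i$ with $\gamma_i\ne0$, one of $x_i,y_i$ has exponent at least $\rho(L)$ in $u$. A polynomial killed by $D$ is determined by its value when that variable is set to zero. Hence
\[
\dim\coker D|_{\D(u)}=\dim\ker D|_{\D(u)}\le\Pi/(\rho(L)+1).
\]
Finally, $M$ lies in $W=\sum_u\D(u)$, and $\coker D|_W$ is a quotient of the direct sum of these $n!$ cokernels. Therefore
\[
\dim\ker D|_M\le\dim\ker D|_W=\dim\coker D|_W\le\frac{n!\,\dim M}{\rho(L)+1}. \qedhere
\]
\end{proof}

Corollary~\ref{C:limit} follows. Every subsequence has a further subsequence along which either $|L|\to\infty$, or $|L|$ is constant and $\rho(L)\to\infty$. Parts (3) and (4) cover these two cases.

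\section{The pencils $U_a$ and the rings $M_{L_{a,b}}$}

In this section $n=3$. Let $\h=\{c\in\C^3:c_1+c_2+c_3=0\}$, with basis $u,v$ and area form $[\cdot,\cdot]$. The cycle $\sigma$ acts on $\h$ with determinant $1$.

A \emph{pencil} is a family of linear maps $D_c:U\to U'$ between finite-dimensional spaces, depending linearly on $c\in\h$. It is \emph{equivariant} if $\langle\sigma\rangle$ acts on $U$ and $U'$ and $\sigma D_c=D_{\sigma c}\,\sigma$. Two equivariant pencils determine a map
\[
\Omega=D_u\otimes D_v-D_v\otimes D_u
\]
from the tensor product of their sources to that of their targets. It commutes with $\sigma$.

Let $U_a\subset\C[X_3]$ consist of the polynomials of degree less than $a$ in each variable. The operators $D_c=\sum_ic_i\partial_{x_i}:U_a\to U_a$ form an equivariant pencil. Define $U_b\subset\C[Y_3]$ in the same way. On $U_a\otimes U_b$, the map $\Omega$ is a nonzero multiple of $\det(1,\partial_{x_i},\partial_{y_i})_{1\le i\le3}$. It therefore sends $\prod_ix_i^{a-1}y_i^{b-1}$ to a nonzero multiple of $\Delta_{L_{a,b}}$, and its image is $\D(\Delta_{L_{a,b}})$. Since $\sigma$ fixes $ab$ monomials of $U_a\otimes U_b$,
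\begin{equation}\label{E:ker}
\chi_{L_{a,b}}(\sigma)=ab-\tr(\sigma\mid\ker\Omega).
\end{equation}

We compute this kernel from Kronecker's classification of pencils \cite[Chapter XII]{Gant}, \cite[\S3.2]{Ringel}. Let $V_d$ be the space of forms of degree $d$ on $\h$, with $V_d=0$ for $d<0$. Forgetting $\sigma$, every pencil is a direct sum of blocks of three kinds:
\begin{enumerate}
\item the pencils $I_d:V_d\to V_{d-1}$ of directional derivatives, for $d\ge0$;
\item \emph{regular} blocks, for which $D_c$ is invertible except on one line in $\h$;
\item the transposes $P_d$ of the $I_d$, given by the multiplications $[c,\cdot]:V_{d-1}\to V_d$.
\end{enumerate}
There are no nonzero morphisms from a block to a block of a later kind, nor between regular blocks belonging to different lines.

A \emph{solution} of a pencil is a polynomial map $f:\h\to U$ with $D_cf(c)=0$. Blocks of the last two kinds have no nonzero solutions. Taking the image of $[c,\cdot]^d$ identifies morphisms from $I_d$ with solutions that are homogeneous of degree $d$.

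\begin{lemma}\label{L:pencil}
As an equivariant pencil,
\[
U_a\cong\bigoplus_{d\ge0}(I_d\oplus P_d)^{\oplus m_d(a)}\oplus T_1\oplus T_2\oplus T_3,
\qquad m_d(a)=(a-\lceil2d/3\rceil)_+ ,
\]
where the $T_i$ are sums of regular blocks and are permuted cyclically by $\sigma$.
\end{lemma}

\begin{proof}
Let $(w_1,w_2,w_3)$ be the cross product of $c$ with $(x_1,x_2,x_3)$. Put $\ell_0=x_1+x_2+x_3$ and $\ell_1=w_1+w_2+w_3$. For every nonzero $c\in\h$, the forms $w_i$ are nonzero, and $\ell_0,\ell_1$ are a basis of the linear forms killed by $D_c$. With $s_k=(k-a+1)_+$, define
\begin{equation}\label{E:sol}
f_{k,d}=(w_1w_2w_3)^{s_k}\,\ell_0^{\,k-d}\,\ell_1^{\,d-3s_k}\qquad(3s_k\le d\le k).
\end{equation}
This has degree $k$ in $x$ and degree $d$ in $c$. Since $w_i$ does not involve $x_i$, it takes values in $U_a$, and so it is a solution. The values $f_{k,d}(c)$ are linearly independent for every $c\ne0$, and $f_{k,d}(\sigma c)=\sigma f_{k,d}(c)$.

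Suppose that $c_1c_2c_3\ne0$, so that the $w_i$ are pairwise nonproportional. A form of degree $k$ killed by $D_c$ is a polynomial in $\ell_0,\ell_1$. Its degree in $x_i$ is $k$ minus the multiplicity of its factor $w_i$. It therefore lies in $U_a$ exactly when $(w_1w_2w_3)^{s_k}$ divides it. Thus the $f_{k,d}(c)$ are a basis of $\ker D_c$. In particular the nullity is constant off the three lines $c_i=0$, and all regular blocks belong to these lines.

It also follows that any solution is a combination of the $f_{k,d}$ with coefficients rational in $c$. By pointwise independence the coefficients are regular on $\h\setminus\{0\}$, hence polynomial. So the $f_{k,d}$ are a basis of the $\C[\h]$-module of solutions. They define an equivariant morphism $\bigoplus_{k,d}I_d\to U_a$ that is bijective on morphisms from every $I_j$. This is therefore an isomorphism onto the sum of the blocks of the first kind. For fixed $d$, the condition in \eqref{E:sol} reads $d\le k\le a-1+\lfloor d/3\rfloor$, which gives $m_d(a)$ copies of $I_d$.

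The sum of the blocks of the first kind, and the sum of those of the first two kinds, are canonical subpencils. They are thus stable under $\sigma$, and averaging projections makes the splitting equivariant. The regular part splits canonically according to the three lines, which $\sigma$ permutes cyclically.

Finally, pair $x^\alpha/\alpha!$ with $x^\beta/\beta!$ to give $1$ if $\alpha+\beta=(a-1,a-1,a-1)$, and $0$ otherwise. This form on $U_a$ is nondegenerate and $\sigma$-invariant, and every $D_c$ is self-adjoint. So the pencil is isomorphic to its transpose, which determines the blocks $P_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:false}, part (1)]
The kernel of $\Omega$ is a direct sum over pairs of summands of $U_a$ and $U_b$. Pairs involving a $T_i$ are permuted freely by $\sigma$ and contribute no trace. On the other pairs, $\Omega$ is one of the classical operators on two binary forms, and the Clebsch--Gordan decomposition gives its kernel:
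\begin{center}
\begin{tabular}{lll}
pair & operator & kernel\\ \hline
$I_d,\ I_{d'}$ & Cayley's operator & $V_{d+d'}$\\
$I_d,\ P_{d'}$ & polarization & $V_{d'-d-1}$\\
$P_d,\ I_{d'}$ & polarization & $V_{d-d'-1}$\\
$P_d,\ P_{d'}$ & multiplication by the area form & $0$
\end{tabular}
\end{center}
For $k\ge-1$, the trace $t_k$ of $\sigma$ on $V_k$ is $1,-1,0$ according as $k\equiv0,1,2\pmod3$. Also $m_d(a)$ counts the $i$ with $0\le i<a$ and $d\le\lfloor3i/2\rfloor$. Hence
\begin{equation}\label{E:sum}
\tr(\sigma\mid\ker\Omega)=\sum_{i=0}^{a-1}\sum_{j=0}^{b-1}
S\bigl(\lfloor3i/2\rfloor,\lfloor3j/2\rfloor\bigr),
\end{equation}
where $S(A,B)=\sum_{d=0}^A\sum_{d'=0}^B\bigl(t_{d+d'}+t_{|d-d'|-1}\bigr)$.

For $d\ge d'$, a check of residues shows that the summand equals $g_dh_{d'}$, where $g=(1,0,-1,\ldots)$ and $h=(1,-2,1,\ldots)$ have period $3$ and are indexed from $0$. Their partial sums are the periodic sequences $G=(1,1,0,\ldots)$ and $H=(1,-1,0,\ldots)$. Therefore $S(0,0)=1$ and
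\begin{align*}
S(B,B)-S(B-1,B-1)&=g_B(H_B+H_{B-1}),\\
S(A,B)-S(B,B)&=(G_A-G_B)H_B\qquad(A\ge B).
\end{align*}
The first difference is $1,0,1$ according as $B\equiv0,1,2$. The second vanishes when neither $A$ nor $B$ is congruent to $2$, which is always so in \eqref{E:sum}. The term indexed by $(i,j)$ is thus $1+2\lfloor\min(i,j)/2\rfloor$, and the total is $ab+2\delta$.

By \eqref{E:ker}, $\chi_{L_{a,b}}(\sigma)=-2\delta$. The trivial and sign representations both have multiplicity $r(L_{a,b})$ by \eqref{E:flip}, so \eqref{E:ab} follows.
\end{proof}

\begin{example}\label{X:430}
The diagram $L_{3,3}$ is the skew shape $(3,3,3)/(3,2,1)$. Here $(m_0,m_1,m_2,m_3)=(3,2,1,1)$, which accounts for $21$ of the $27$ dimensions of $U_3$. The nullity of $D_c$ is $7$ in general and $9$ on the lines $c_i=0$, so each $T_i$ consists of two blocks of size one. The pairs in the table contribute $203$ to $\dim\ker\Omega$. Pairs with one regular block contribute $2\cdot7\cdot6=84$, and pairs with two contribute $12$. Thus
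\[
\dim M_{L_{3,3}}=729-299=430=71\cdot3!+4 .
\]
\end{example}

\section{A Ferrers diagram with two holes}

Let $L=\{(0,0),(2,0),(1,1),(0,2)\}$. This is the diagram of Theorem~\ref{T:false}(2). It is also obtained from a hollow diagram of \cite{ACW} by adding the single cell $(1,1)$.

\begin{proof}[Proof of Theorem~\ref{T:false}, part (2)]
Regard $z_i$ as a vector in $V=\C^2$, and put $v_i=z_i^2\in S^2V$. Let $[\cdot,\cdot,\cdot]$ be a determinant on $S^2V$. Up to a scalar,
\[
\Delta_L=[v_1-v_3,\ v_2-v_3,\ v_4-v_3].
\]
This is affine in each $v_i$, so second derivatives in $z_i$ act on it as first derivatives in $v_i$.

We have $\D(\Delta_L)=\bigoplus_TW_T$, where $W_T$ consists of the derivatives that are odd in $z_i$ for $i\in T$ and even in the other $z_i$. Only the sets $T$ fixed by $\sigma$ contribute to the trace, and $W_{\{1,2,3,4\}}=0$. Three cases remain.

\emph{Case 1: $T=\emptyset$.} The space $W_T$ is spanned by the minors of a generic $3\times3$ matrix. It is isomorphic to $\bigoplus_{k=0}^3\Lambda^kS^{(3,1)}\otimes\Lambda^k\C^3$, and the trace is $1+0+0+1=2$.

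\emph{Case 2: $T=\{1,2,3\}$.} The space $W_T$ is the image of the nonzero map
\[
V^{\otimes3}\to(V^*)^{\otimes3},\qquad
\xi_1\otimes\xi_2\otimes\xi_3\mapsto[\xi_1z_1,\xi_2z_2,\xi_3z_3].
\]
This map commutes with $SL(V)$, and with $S_3$ up to the sign character. It kills $S^3V$, because $\Lambda^3V^*=0$. Its image is therefore $V\otimes S^{(2,1)}$, and the trace is $-2$.

\emph{Case 3: $T=\{4\}$.} The space $W_T$ is spanned by the derivatives in $v_1,v_2,v_3$ of the polynomials $[v_1-v_3,v_2-v_3,\xi z_4]$, for $\xi\in V$. Those of order $0$ and those of order $2$ each span a plane on which $\sigma$ acts trivially. Those of order $1$ span the space generated by
\[
[c_1v_1+c_2v_2+c_3v_3,\ \alpha,\ \xi z_4]\qquad(c\in\h,\ \alpha\in S^2V,\ \xi\in V).
\]
This is a sum of copies of $\h$. Their number is the rank of the $SL(V)$-invariant form $B(\xi\otimes\alpha,\eta\otimes\beta)=[\xi\eta,\alpha,\beta]$ on $V\otimes S^2V\cong S^3V\oplus V$.

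Let $e,f$ be a basis of $V$ with $[e^2,ef,f^2]=1$. Between the vectors $e\otimes ef,\ f\otimes e^2$ of weight $1$ and the vectors $f\otimes ef,\ e\otimes f^2$ of weight $-1$, the matrix of $B$ is
$\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$.
Both irreducible summands have a vector of weight $1$, so $B$ has rank $6$. The trace is $2-6+2=-2$.

Altogether $\chi_L(\sigma)=-2\ne0$.
\end{proof}

\section{The graph $\Gamma_L$}

To pass to arbitrary $n$, we attach to $L=\{c_1,\ldots,c_n\}$ a bipartite graph $\Gamma_L$ with colored edges. Take a black and a white copy of $\N^2$. Join black $s$ to white $t$ by an edge of color $j$ whenever $s+t=c_j$, and discard isolated vertices.

Identify black $s$ with the operator $\partial^s$, and white $t$ with the monomial $z^t/t!$. Let $E_j$ send a black vertex to its neighbor along color $j$, or to zero if there is none. The map $P\mapsto P(\partial)\Delta_L$ is then
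\begin{equation}\label{E:cat}
\sum_{\pi\in S_n}\sgn(\pi)\,E_{\pi(1)}\otimes\cdots\otimes E_{\pi(n)} .
\end{equation}
Consequently
\begin{equation}\label{E:split}
\D(\Delta_L)=\bigoplus_{K_1,\ldots,K_n}W(K_1,\ldots,K_n).
\end{equation}
Here the $K_i$ run over the connected components of $\Gamma_L$, and $W(K_1,\ldots,K_n)$ is the image under \eqref{E:cat} of the tensors whose $i$th factor lies in $K_i$.

The group $S_n$ permutes these summands. Thus $\chi_L(w)$ is a sum over the tuples $(K_1,\ldots,K_n)$ that are constant on the cycles of $w$. Each term depends only on the isomorphism types of the $K_i$, and is at most $\prod_i|K_i|$ in absolute value.

\begin{lemma}\label{L:far}
Let $L$ have $n-1$ cells, all with first coordinate at most $p$. Fix $q\geq0$, and put $L(P)=L\cup\{(P,q)\}$ for $P>2p$. Then every edge of color $n$ in $\Gamma_{L(P)}$ has an endpoint of degree one, and
\begin{equation}\label{E:far}
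\chi_{L(P+1)}-\chi_{L(P)}=(q+1)\Ind_{S_{n-1}}^{S_n}\chi_L .
\end{equation}
\end{lemma}

\begin{proof}
An edge of color $n$ joins black $(i,j)$ to white $(P-i,q-j)$. At least one endpoint has first coordinate greater than $p$, and such a vertex meets no other edge. When $p<i<P-p$, the edge is a component by itself. There are $(P-2p-1)(q+1)$ such edges, and the rest of the graph is independent of $P$ up to isomorphism.

Increasing $P$ by one therefore adds $q+1$ isolated edges of color $n$. A summand of \eqref{E:split} with new edges in two positions is zero, since each term of \eqref{E:cat} uses color $n$ once. A summand with a new edge in just one position must use color $n$ there. Summing over the components in the other positions gives a copy of $\D(\Delta_L)$. Summing over the position and the new edge gives \eqref{E:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:false}, part (3)]
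We construct diagrams $L^3\subset\cdots\subset L^n$ such that $L^j$ has $j$ cells, $\chi_{L^j}(\sigma)<0$, and $3$ divides the denominator of $\dim M_{L^j}/j!$ in lowest terms.

Start with $L^3=L_{3,3n}$. Here $\delta=3n-2$, so both properties follow from \eqref{E:ab}. Given $L^{j-1}$, with largest first coordinate $p$, add a cell $(P,q)$ with $q=3(n-j)$ and $P\ge2p+2$. By \eqref{E:far}, increasing $P$ by one changes the two quantities $\chi_{L^j}(\sigma)$ and $\dim M_{L^j}/j!$ by
\[
(q+1)(j-3)\,\chi_{L^{j-1}}(\sigma)\qquad\text{and}\qquad
(q+1)\,\frac{\dim M_{L^{j-1}}}{(j-1)!}.
\]
The first is negative, and $3$ divides the denominator of the second. So one of any two consecutive large values of $P$ will serve.

Skew shapes are exactly the finite order-convex subsets of $\N^2$. The diagram $L^3$ is order-convex, and each added cell is incomparable with all earlier ones. Hence $L^n$ is a skew shape.
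\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:false}, part (4)]
Let $L^n=\{c_1,\ldots,c_n\}$ be the diagram just constructed, and put $\Gamma=\Gamma_{L^n}$. For $0<\epsilon\le1/8$ and $N\ge1/\epsilon$, consider the diagrams $L$ with cells
\[
c_j'=Nc_j+(N-1,N-1)+\eta_j,\qquad \eta_j\in\Z^2,\quad\|\eta_j\|_\infty\le\epsilon N .
\]
All implied constants below depend only on $L^n$.

First, the components of $\Gamma_L$ have bounded size. In the subgraph with colors $1,2,3$, the black vertices of a component lie in one coset of the lattice generated by the differences of $c_1',c_2',c_3'$. So do its white vertices. This lattice has a basis within $2\epsilon N$ of $(N,0),(0,N)$, so its nonzero vectors have sup norm at least $N/2$. All vertices lie in a square of side $O(N)$, so these components are bounded. The inequalities $P\ge2p+2$ ensure that Lemma~\ref{L:far} applies to each of $c_4',\ldots,c_n'$ in turn. Each further color therefore at most doubles the largest size of a component.

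Next, $\Gamma_L$ is close to a disjoint union of $N^2$ copies of $\Gamma$. By Lemma~\ref{L:far}, a cycle in $\Gamma$ uses only the colors $1,2,3$. The alternating sum of the equations $s+t=c_j$ around it gives a relation $\sum k_jc_j=0$ with $\sum k_j=0$. Since $c_1,c_2,c_3$ are not collinear, all $k_j$ vanish. There is therefore a map $\phi$ from the vertices of $\Gamma$ to $\Z^n$ such that $\phi(s)+\phi(t)$ is the $j$th unit vector on every edge of color $j$. For $g\in\Z^2$, send black and white vertices, respectively, to
\begin{align*}
s&\mapsto Ns+g+\textstyle\sum_j\phi_j(s)\eta_j,\\
t&\mapsto Nt+(N-1,N-1)-g+\textstyle\sum_j\phi_j(t)\eta_j .
\end{align*}
For all but $O(\epsilon N^2)$ of the points $g\in[0,N)^2$, each vertex $v$ is sent into the square $Nv+[0,N)^2$. These $g$ give disjoint embeddings of $\Gamma$ in $\Gamma_L$ that preserve colors.

A cell $(p,q)$ accounts for $(p+1)(q+1)$ edges, so these copies of $\Gamma$ cover all but $O(\epsilon N^2)$ edges of $\Gamma_L$. The image of a component of $\Gamma$ is a component of $\Gamma_L$ unless it meets an uncovered edge. Hence the multiset of isomorphism types of components of $\Gamma_L$ differs from that of $N^2$ copies of $\Gamma$ in $O(\epsilon N^2)$ members.

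The permutation $\sigma\in S_n$ has $n-2$ cycles. By \eqref{E:split} and the bound on the components,
\[
\chi_L(\sigma)=N^{2(n-2)}\bigl(\chi_{L^n}(\sigma)+O(\epsilon)\bigr).
\]
Fix $\epsilon$ so small that the right side is negative. For every large $N$ we obtain at least $(\epsilon N)^{2n}$ diagrams that violate \eqref{E:conj}, all in a square of side $O(N)$. That square contains $O(N^{2n})$ diagrams with $n$ cells, which completes the proof.
\end{proof}

\section{Some notes and questions}

\begin{note}
In Corollary~\ref{C:limit} it is not enough that $\dim M_L\to\infty$. For $L=L_{3,3}\cup\{(P,0)\}$, Lemma~\ref{L:far} and Example~\ref{X:430} show that $\chi_L(\sigma)/\dim M_L$ tends to $-1/860$ as $P\to\infty$.
\end{note}

\begin{note}
Theorem~\ref{T:main} is not a formal consequence of alternation. In $n$ sets of $n$ variables, the generic $n\times n$ determinant is an alternant. Its derivatives span a space of dimension only $\binom{2n}{n}$, and every constituent is indexed by a hook.
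\end{note}

\begin{note}
We have not tried to optimize the constants, and two questions remain open. The first is whether every alternant $F\in R_n$ satisfies $\dim\D(F)\ge n!$. This would extend the $n!$ theorem, and would replace $16$ by $4$ in Theorem~\ref{T:main}(1). The second is whether $\dim M_L/(r(L)\,n!)$ can in fact be exponentially large or small in $n$. In parts (1) and (2) of Theorem~\ref{T:false} the deviation from \eqref{E:conj} is detected only by a single character value, and we do not have a formula for $\chi_L$ in general.
\end{note}

\end{document}
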